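\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\operatorname{Fix}_0}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\HF}{\operatorname{HF}}

\begin{document}

\title[Conley Conjecture for Reeb Flows: a Short Proof]{A Short Proof
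of the Conley Conjecture for Reeb Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the contact Conley conjecture of Ginzburg,
G\"urel and Macarini: every Reeb flow on a pre-quantization circle
bundle with aspherical base has infinitely many simple closed orbits.
The proof uses a single Hamiltonian spectral invariant and makes no
distinction between degenerate and non-degenerate orbits. Contact
homology, local homology, index iteration and symplectically
degenerate maxima do not appear. As a by-product, the hypotheses on
indices, on the first Chern class and on weak non-degeneracy are
removed from the theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In this paper we give a new proof of the theorem of Ginzburg, G\"urel
and Macarini, \cite[Theorem 2.1]{GGM15}, on closed Reeb orbits of
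pre-quantization circle bundles over aspherical manifolds. We derive
both parts of that theorem, under weaker hypotheses, from one strict
inequality for a Hamiltonian spectral invariant.

Let us first recall how results of this type have been obtained. For
Hamiltonian diffeomorphisms of symplectically aspherical manifolds,
Salamon and Zehnder proved the Conley conjecture in the weakly
non-degenerate case by following the Conley--Zehnder index under
iteration; \cite{SZ}. Their argument breaks down at certain totally
degenerate orbits, the symplectically degenerate maxima (SDMs). These
require a second and much harder argument, found by Hingston for tori
and by Ginzburg in general; see \cite{Hi,Gi} and, for other
approaches, \cite{Ma,BSWX}.

The proof in \cite{GGM15} has the same two cases. One of them rests on
cylindrical contact homology, its Morse--Bott calculation and the
iteration theory of local contact homology from \cite{HM}. The other
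rests on the SDM theorem for linearized contact homology from
\cite{GHHM}. The index hypothesis was later removed in
\cite[Theorem 6.4]{GGM18}, still by means of contact homology.
Ginzburg and Shon reproved the non-degenerate case using equivariant
symplectic homology with a linking number filtration, \cite{GS}, and
Xie recently treated non-degenerate forms by linearized contact
homology, \cite{Xi}. To our knowledge, every proof covering degenerate
forms goes through the SDM theorem.

Our argument has no cases. Let $c$ be the spectral invariant of the
unit, defined for compactly supported Hamiltonian diffeomorphisms of
the symplectization. We associate to the Reeb flow one such
diffeomorphism $\varphi$. If the flow had too few closed orbits, the
sequence $c(\varphi^k)/k$ would attain its infimum. On the other hand,
we show that
\begin{equation}
\label{eq:strict-intro}
c(\psi^m)<m\,c(\psi)\quad\text{for large } m
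\end{equation}
whenever the fixed points of $\psi$ with action $c(\psi)$ lie on
finitely many circles (Theorem \ref{thm:strict}). To see this, take a
loop of Hamiltonian diffeomorphisms whose Hamiltonian is negative on
these circles, cut it into $m$ short pieces, and attach one piece to
each factor of $\psi^m$. The spectral invariant of every factor drops.
Yet, after the factors are suitably conjugated, their product is still
$\psi^m$. The triangle inequality then gives \eqref{eq:strict-intro}.

This argument occupies Section \ref{sec:proof}. The invariant $c$ is
constructed in Section \ref{sec:prelim} from ordinary, ungraded
Hamiltonian Floer homology of an exact manifold, following
\cite{Sc,FS}. The only point there which is not routine is a
$C^0$-bound at the concave end, and we prove it by a length--area
estimate.

The closest predecessor of \eqref{eq:strict-intro} is due to Ginzburg
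and G\"urel, \cite[Theorem 1.2]{GG}; see also \cite{Ci}. They prove
that, on a closed rational manifold, $c(\varphi^k)/k$ is strictly
greater than its limit, provided that all periodic orbits are isolated
and none is an SDM. Their proof uses the product in local Floer
homology. The plan of deducing a Conley conjecture from such an
inequality is theirs. Lowering the action of a highly iterated orbit
by dragging it slowly around a small loop is, in a variational
setting, an idea of Hingston; \cite{Hi} and also \cite{Ma}.
Hamiltonian loops with a prescribed sign on a subset, and their
construction by commutators, are familiar from \cite{Po,EKP}. Floer
theory in the symplectization of a contact form without contractible
Reeb orbits has been developed, using SFT compactness, in
\cite{AFM,CO}. What we believe to be new is the insertion of a loop
into the triangle inequality, which makes any local analysis of the
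orbits unnecessary.

\section{Main results}
\label{sec:results}

\subsection{Closed Reeb orbits on pre-quantization circle bundles}
\label{sec:main}
Let $(M^{2n},\omega)$, $n\geq 1$, be a closed connected integral
symplectic manifold. Let $p\colon P\to M$ be a principal bundle with
group $S^1=\R/\Z$, carrying a connection form $\alpha_0$ with
$d\alpha_0=p^*\omega$. Then $\xi=\ker\alpha_0$ is a contact structure,
and the Reeb field $R_0$ of $\alpha_0$ generates the circle action. A
contact form \emph{supports} $\xi$ if it equals $h\alpha_0$ for a
positive function $h$. We write $\ff$ for the homotopy class of the
fiber. Closed orbits are counted up to time shift, and an orbit is
\emph{simple} if it is not an iterate of another one. Consider the
conditions
\begin{itemize}
\item[(a)] $\omega|_{\pi_2(M)}=0$,
\item[(b)] $\pi_1(M)$ is torsion free.
\end{itemize}

\begin{Theorem}[Contact Conley Conjecture]
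\label{thm:main}
Assume that $M$ is aspherical or, more generally, that \emph{(a)} and
\emph{(b)} hold. Let $\alpha$ be any contact form supporting $\xi$.
Then $\alpha$ has infinitely many simple closed Reeb orbits whose
projections to $M$ are contractible. If only finitely many closed
orbits lie in the class $\ff$, then the class $\ff^k$ contains a
simple closed orbit for every sufficiently large prime $k$.
\end{Theorem}

This contains \cite[Theorem 2.1]{GGM15}. There $M$ is aspherical,
$c_1(\xi)$ is atoroidal, $\alpha$ is index--admissible and, in the
second assertion, the orbits in the class $\ff$ are weakly
non-degenerate. We deduce both assertions from the following
statement.

\begin{Theorem}
\label{thm:avoid}
Assume \emph{(a)}, and let $\alpha$ be a contact form supporting
$\xi$. Let $\Gamma\subset P$ be the union of a finite, possibly empty,
collection of closed Reeb orbits of $\alpha$. Then for every
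sufficiently large integer $k$ there is a closed Reeb orbit in the
class $\ff^k$ which is not contained in $\Gamma$.
\end{Theorem}

\subsection{Discussion: the class of the fiber}
\label{sec:fiber}
An aspherical manifold satisfies (a) because $\pi_2(M)=0$. It
satisfies (b) because a group with a finite-dimensional classifying
space has no torsion; \cite[Proposition 2.45]{Ha}. We will use the
following elementary consequences of these conditions, which are also
observed in \cite[Section~4.1]{GGM15}.

\begin{Lemma}
\label{lemma:fiber}
The class $\ff$ is central in $\pi_1(P)$, and under \emph{(a)} it has
infinite order. If \emph{(b)} holds as well and $\fh^l=\ff^k$ with
$k,l\geq 1$, then $\fh=\ff^j$ where $jl=k$.
\end{Lemma}

\begin{proof}
Applying the circle action to a loop, we obtain a torus which shows
that the loop commutes with the fiber. If the $k$-fold fiber bounds a
disk, the disk projects to a sphere in $M$ whose area is $k$, by
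Stokes' formula. Thus (a) forces $k=0$. Finally, if $\fh^l=\ff^k$,
then $p_*\fh$ has finite order and is trivial by (b). The kernel of
$p_*$ is generated by $\ff$. Hence $\fh=\ff^j$, and $jl=k$.
\end{proof}

Since $\ff$ is central, a loop is freely homotopic to $\ff^k$ exactly
when it represents $\ff^k$ in $\pi_1(P)$. \emph{From now on we assume}
(a). Condition (b) is needed only in Section~\ref{sec:pf-main}.

\section{Preliminaries: spectral invariants}
\label{sec:prelim}
The purpose of this section is to fix conventions and to establish
Proposition~\ref{prop:selector}. Sections \ref{sec:floer} and
\ref{sec:construction} serve only to prove that proposition.

\subsection{Generalities: the action selector}
\label{sec:selector}
Let $W=P\times(0,\infty)$, let $r$ be the second coordinate, and set
$\lambda=r\alpha_0$. We define Hamiltonian vector fields by
$i_{X_H}d\lambda=-dH$, so that $\lambda(X_H)=r\p_rH$. The flow of $H$
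is denoted by $\varphi_H^t$, and $\varphi_H=\varphi_H^1$. For a
function $g(r)$ we have $X_g=g'(r)R_0$. By Lemma \ref{lemma:fiber},
\emph{all contractible periodic orbits of a function of $r$ are
constant}.

Let $\CG$ be the group of time-one maps of compactly supported
Hamiltonians $H\colon[0,1]\times W\to\R$. For $\varphi=\varphi_H$, let
$\Fix(\varphi)$ be the set of fixed points $x$ whose orbits
$\varphi_H^t(x)$ are contractible, and set
\[
\CA_\varphi(x)=\int_0^1\big(H_t-\lambda(X_{H_t})\big)
\big(\varphi_H^t(x)\big)\,dt .
\]
Both objects depend only on $\varphi$. Indeed, $\CA_\varphi$ is the
compactly supported primitive of $\lambda-\varphi^*\lambda$, and all
orbits of a compactly supported loop of diffeomorphisms of $W$ are
contractible. At a fixed point, $\CA_\varphi$ is the usual action
$\CA_H(\gamma)=\int_0^1 H_t(\gamma(t))\,dt-\int_\gamma\lambda$ of its
orbit $\gamma$. The action spectrum
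$\CS(\varphi)=\CA_\varphi(\Fix(\varphi))$ is invariant under
conjugation and has measure zero; see, e.g., \cite{HZ,Sc}. Hence
\emph{a continuous function from an interval to $\CS(\varphi)$ is
constant}.

\begin{Proposition}
\label{prop:selector}
There is a function $c\colon\CG\to\R$ such that
\begin{itemize}
\item[(S1)] $c(\varphi)\in\CS(\varphi)$;
\item[(S2)] $c(\varphi_H)-c(\varphi_K)\leq
  \int_0^1\max_W(H_t-K_t)\,dt$;
\item[(S3)] $c(\varphi\psi)\leq c(\varphi)+c(\psi)$;
\item[(S4)] $c(\varphi_g)\geq\max g$ for every compactly supported
  function $g(r)$.
\end{itemize}
\end{Proposition}

We record two standard consequences. The function
$c\big((\varphi_K^t)^{-1}\varphi\,\varphi_K^t\big)$ of $t$ is
continuous by (S2) and takes values in $\CS(\varphi)$ by (S1).
Therefore, \emph{$c$ is conjugation invariant}. Next, the product
$\varphi_F\varphi_H$ is generated by
$F_t+H_t\circ(\varphi_F^t)^{-1}$. Thus, by (S2), \emph{for a fixed
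$\varphi\in\CG$ the number $c(\varphi\,\varphi_H)$ is non-decreasing
and $C^0$-continuous in $H$}.

\subsection{The Floer equation in the symplectization}
\label{sec:floer}
Fix an $\omega$-compatible almost complex structure $J_M$ on $M$. Let
$J_0$ be the almost complex structure on $W$ which is the lift of
$J_M$ on $\xi$ and sends $r\p_r$ to $R_0$. Fix also a Morse function
$Q\colon W\to(-\infty,0]$ which vanishes at exactly one point and
equals $-|r-1|$ outside a compact set. We say that
$H\colon S^1\times W\to\R$ has \emph{slope} $\eps>0$ if $H=\eps Q$
outside a compact set.

Let $(\Sigma,j)$ be a sphere with $d\in\{0,1,2\}$ negative punctures
and one positive puncture. Near the punctures we fix cylindrical
coordinates $(s,t)$, with $s\to-\infty$ at the negative ones and
$s\to+\infty$ at the positive one. Assign Hamiltonians
$H^1,\ldots,H^d$ to the negative ends and $H^0$ to the positive end,
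where $H^i$ has slope $\eps_i$. A \emph{Floer datum} consists of a
one-form $\CK$ on $\Sigma$ with values in $C^\infty(W)$ and a family
$J$ of $d\lambda$-compatible almost complex structures parametrized by
$\Sigma$, subject to two conditions:
\begin{itemize}
\item on the ends, $\CK=H^i_t\,dt$ and $J$ is independent of $s$;
\item for some $L>0$, in the region $|\log r|\geq L$ we have $J=J_0$,
  $Q=-|r-1|$ and $\CK=Q\beta$, where $\beta$ is a one-form on $\Sigma$
  with $d\beta\geq0$.
\end{itemize}
Then $\int_\Sigma d\beta=\eps_0-\sum_{i\geq1}\eps_i\leq\eps_0$, and
the contractible one-periodic orbits of every $H^i$ lie in the region
$|\log r|<L$.

By a \emph{solution} we mean a map $u\colon\Sigma\to W$ with
$(du-X_\CK)^{0,1}=0$ which is asymptotic at the ends to contractible
one-periodic orbits $x_i$ of $H^i$. Its energy is
\begin{equation}
\label{eq:energy}
E(u):=\frac12\int_\Sigma|du-X_\CK|^2
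=\sum_{i\geq1}\CA_{H^i}(x_i)-\CA_{H^0}(x_0)+\int_\Sigma\Theta(u).
\end{equation}
Here $\Theta$ is the curvature of $\CK$: if locally $\CK=F\,ds+G\,dt$,
then
\[
\Theta=\big(\p_sG-\p_tF+d\lambda(X_F,X_G)\big)\,ds\wedge dt .
\]
The curvature vanishes over the ends and equals $Q\,d\beta\leq0$ where
$|\log r|\geq L$. Hence the energy of solutions is uniformly bounded.

\begin{Lemma}
\label{lemma:C0}
All solutions with $E(u)\leq E$ lie in a compact subset of $W$ which
depends only on $L$, $\eps_0$ and $E$.
\end{Lemma}

\begin{proof}
Set $\sigma=\log r\circ u$ and let $w\colon\Sigma\to M$ be the
projection of $u$. The set $\{|\sigma|\geq L\}$ is compact. On this
set $X_\CK=\pm R_0\otimes\beta$, with the upper sign where
$\sigma\leq-L$. The Floer equation there says that $w$ is
$J_M$-holomorphic and that $-d\sigma\circ j=u^*\alpha_0\mp\beta$.
Fixing a conformal metric on $\Sigma$ with area form $dA$, we obtain
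\begin{equation}
\label{eq:laplace}
\Delta\sigma\,dA=w^*\omega\mp d\beta,
\qquad w^*\omega=\mu^2\,dA,
\end{equation}
where $\mu\geq0$ is the factor by which $w$ stretches lengths. In
particular, $\sigma$ is subharmonic where $\sigma\geq L$, and so
$\sigma\leq L$ everywhere.

To bound $\sigma$ from below, we may assume that $\min\sigma<-L-1$.
For $\tau\in(\min\sigma,-L)$ set
\[
a(\tau)=\int_{\{\sigma\leq\tau\}}w^*\omega .
\]
This is a non-decreasing function. When $\tau$ is a regular value of
$\sigma$, set also
\[
\ell(\tau)=\int_{\{\sigma=\tau\}}\mu,
\qquad
\Phi(\tau)=\int_{\{\sigma=\tau\}}|d\sigma| .
\]
Integrating \eqref{eq:laplace} over $\{\sigma\leq\tau\}$, we see that
\begin{equation}
\label{eq:flux}
0<\Phi\leq a\leq\Phi+\eps_0 .
\end{equation}
By the coarea formula, $a'(\tau)=\int_{\{\sigma=\tau\}}\mu^2/|d\sigma|$.
The Cauchy--Schwarz inequality now gives
\begin{equation}
\label{eq:length-area}
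\ell^2\leq\Phi\,a'\leq a\,a' .
\end{equation}

Recall the local isoperimetric inequality, \cite[Section 4.4]{MS}:
there are $\delta,C>0$ such that every loop in $M$ of length
$l\leq\delta$ bounds a disk whose symplectic area is at most $Cl^2$ in
absolute value. Suppose that $\ell(\tau)\leq\delta$. The components of
$\{\sigma\leq\tau\}$ have genus zero, so capping off the boundary
loops of $w$ by such disks produces spheres in $M$. These have zero
area by (a). Hence $a\leq C\ell^2$, and $a'\geq1/C$ by
\eqref{eq:length-area}. If instead $\ell(\tau)>\delta$, then
$aa'\geq\delta^2$. In either case,
\[
(a+a^2)'\geq\kappa:=\min\{1/C,\,2\delta^2\}.
\]
Almost every value is regular and $a$ is monotone. Therefore,
\begin{equation}
\label{eq:depth}
\kappa\cdot(\tau-\min\sigma)\leq a(\tau)+a(\tau)^2 .
\end{equation}

Finally, where $\sigma\leq-L$ the energy density of $u$ is at least
$e^\sigma|d\sigma|^2$. Thus
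$E\geq\int_{-L-1}^{-L}e^\tau\Phi(\tau)\,d\tau$, and
$\Phi(\tau)\leq e^{L+1}E$ for some regular value $\tau\in(-L-1,-L)$.
For this $\tau$, the inequalities \eqref{eq:flux} and \eqref{eq:depth}
give the required lower bound on $\min\sigma$.
\end{proof}

\subsection{Construction of the selector}
\label{sec:construction}
By Lemma \ref{lemma:C0}, solutions stay in a compact set, uniformly
under homotopies and gluing of Floer data. No spheres bubble off,
since $W$ is exact. Breaking occurs only along contractible orbits,
since a solution sends every loop in $\Sigma$ to a contractible loop.
Hence the classical transversality, compactness and gluing theorems
apply exactly as on closed aspherical or convex exact manifolds; see
\cite{Sc,FS} and, for the formalism of Floer data, \cite{Se,Ri}. We
use them in the following form. Coefficients are in $\Z_2$, there is
no grading, and non-degeneracy refers to contractible orbits only.

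\begin{itemize}
\item[(F1)] For a non-degenerate $H$ of positive slope and a generic
  $J$, the finitely many contractible one-periodic orbits of $H$ form
  a basis of a complex $\CF(H)$, with homology $\HF(H)$. The
  differential strictly decreases the action.
\item[(F2)] After an arbitrarily small compactly supported
  perturbation of a Floer datum with such ends, counting solutions of
  index zero defines a chain map
  $\bigotimes_{i\geq1}\CF(H^i)\to\CF(H^0)$. The induced map in
  homology depends only on the ends. Gluing of surfaces corresponds to
  composition of these maps.
\end{itemize}

For $d=0$ we obtain a class $1_H\in\HF(H)$, the unit. Capping off all
negative ends of $\Sigma$ by planes gives a plane, and so all the maps
in (F2) send units to units. Let $c(H)\in[-\infty,\infty)$ be the
infimum of the numbers $b$ such that $1_H$ is represented by a sum of
orbits of action at most $b$. By \eqref{eq:energy},
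\begin{equation}
\label{eq:master}
c(H^0)\leq\sum_{i\geq1}c(H^i)+\int_\Sigma\sup_W\Theta .
\end{equation}
In particular, linear interpolation on the cylinder shows that
\begin{equation}
\label{eq:cont}
c(H)\leq c(K)+\int_0^1\sup_W(H_t-K_t)\,dt
\quad\text{if }\operatorname{slope}H\geq\operatorname{slope}K.
\end{equation}
Thus $c(H)$ is independent of $J$, and $c$ extends by continuity to
all Hamiltonians of a given slope. The inequalities \eqref{eq:master}
and \eqref{eq:cont} persist. When finite, $c(H)$ is the action of a
contractible orbit, by the Arzel\`a--Ascoli theorem.

The only calculation we need is the following well-known one; cf.\
\cite{KL,Sc}.

\begin{Lemma}
\label{lemma:morse}
Let $F$ be an autonomous Morse function of positive slope which
attains its maximum at a single point $x$. Then $c(\nu F)=\nu F(x)$
for all small $\nu>0$.
\end{Lemma}

\begin{proof}
For small $\nu$, the contractible one-periodic orbits of $\nu F$ are
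its critical points, and they are non-degenerate. On the plane take
$\CK=\nu F\beta_0$, where $d\beta_0\geq0$ and $\beta_0=dt$ on the end.
Then $\int d\beta_0=1$. For a solution $u$ asymptotic to $x$, formula
\eqref{eq:energy} reads
\[
E(u)=\nu\int\big(F(u)-F(x)\big)\,d\beta_0\leq0 .
\]
Hence $du=\nu X_F\otimes\beta_0$, the function $F(u)$ is constant, and
$u\equiv x$. The linearized equation at this constant solution is the
same equation on $T_xW$, with $F$ replaced by its negative definite
quadratic part. By the same argument, its kernel is zero. Its index is
zero because $x$ is a maximum with small Hessian. The constant
solution is therefore regular, and the count of solutions asymptotic
to $x$ remains equal to one after a small perturbation of the datum.

Thus $x$ enters a cycle representing $1_{\nu F}$. Since $x$ has the
largest action, it enters no boundary. Hence it enters every cycle
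representing $1_{\nu F}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:selector}]
For a compactly supported $H\colon S^1\times W\to\R$, set
\[
c(H)=\lim_{\eps\searrow0}c(H+\eps Q).
\]
The limit exists and is finite. Indeed, by \eqref{eq:cont}, the number
$c(H+\eps Q)$ is non-increasing in $\eps$ and differs by at most
$\max|H|$ from $c(\eps Q)$, which vanishes for small $\eps$ by Lemma
\ref{lemma:morse}. The contractible orbits of all $H+\eps Q$ lie in
one compact set. Passing to the limit, we obtain (S1) and (S2) for
$c(H)$. It follows that $c$ is constant along every path of
Hamiltonians with a fixed time-one map. In particular, we may
reparametrize time and assume that our Hamiltonians vanish near $t=0$.

Let $H\natural K$ be the concatenation of two such Hamiltonians,
rescaled to have period one. In the pair of pants choose two disjoint
strips, running from the two negative ends to the two halves of the
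positive end. Let $\CK_0$ be $H_t\,dt$ on the first strip, $K_t\,dt$
on the second, and zero elsewhere, where $t$ is the coordinate across
the strip. This form has zero curvature and equals
$(H\natural K)_t\,dt$ on the positive end. Let $\beta_0$ be a closed
one-form equal to $dt$ on the negative ends and to $2\,dt$ on the
positive end. The curvature of $\CK_0+\eps Q\beta_0$ is $\eps$ times a
fixed form with compact support in $\Sigma\times W$. By
\eqref{eq:master},
\[
c(H\natural K+2\eps Q)\leq c(H+\eps Q)+c(K+\eps Q)+O(\eps),
\]
and hence $c(H\natural K)\leq c(H)+c(K)$.

Suppose now that $\varphi_H=\varphi_K$, and set $\bar K_t=-K_{1-t}$.
Then $H\natural\bar K$ generates the identity, so
$c(H\natural\bar K)=0$ by (S1). Scaling $\bar K$ and $K$ to zero
simultaneously, we connect $(H\natural\bar K)\natural K$ to a
reparametrization of $H$ without changing the time-one map. Therefore
$c(H)\leq c(K)$, and by symmetry $c(H)=c(K)$. Thus $c$ descends to
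$\CG$ and satisfies (S1)--(S3).

It remains to prove (S4). For $\nu>0$, the number $c(\nu g)/\nu$ is a
critical value of $g$, by (S1), and depends continuously on $\nu$. By
Sard's theorem it is constant, and so it equals $c(g)$. Given
$\eta>0$, choose a small $\eps>0$ and a function $F\leq g+\eps Q$ of
slope $\eps$ as in Lemma \ref{lemma:morse}, with
$\max F\geq\max g-\eta$. For small $\nu$ we have
\[
\nu\,c(g)=c(\nu g)\geq c(\nu g+\nu\eps Q)\geq c(\nu F)
\geq\nu(\max g-\eta).
\]
Since $\eta$ is arbitrary, (S4) follows.
\end{proof}

\section{Proof of the contact Conley conjecture}
\label{sec:proof}
In this section we prove the strict inequality
\eqref{eq:strict-intro} and then deduce Theorems \ref{thm:avoid} and
\ref{thm:main}. Of Section \ref{sec:prelim}, we use only
Section~\ref{sec:selector}.

\subsection{A loop which is negative along circles}
\label{sec:loop}
We begin with an elementary construction.

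\begin{Lemma}
\label{lemma:loop}
Let $Y\subset W$ be a finite union of disjoint embedded circles. There
is a compactly supported Hamiltonian $G\colon[0,1]\times W\to\R$ such
that $\varphi_G=\id$ and $G<0$ on $[0,1]\times Y$.
\end{Lemma}

\begin{proof}
A circle is isotropic, and its symplectic normal bundle is trivial. By
the isotropic neighborhood theorem, $Y$ has a neighborhood $V$ each of
whose components is identified with
\[
S^1\times(-\delta,\delta)\times\{|z|<\delta\}
\subset T^*S^1\times\CC^n,
\]
the circle being $S^1\times\{0\}\times\{0\}$. Shrinking $\delta$ if
necessary, choose a compactly supported function $K$ on $W$ equal to
$\pi|z|^2$ on $V$. Its flow rotates the coordinate $z$ and fixes $Y$
pointwise, and $\varphi_K=\id$ on $V$.

Since $n\geq1$, there is a map $\psi\in\CG$, supported in $V$, which
moves $Y$ off the set $\{z=0\}$: cut off the Hamiltonian of a small
translation in $z$. The maps $\psi$ and $\varphi_K$ commute, for one
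is the identity outside $V$ and the other is the identity on $V$.
Hence $K'=K\circ\psi$ has the same time-one map as $K$, and
$\varphi_K^t\varphi_{K'}^{-t}$ is a loop. This loop is generated by
$G_t=K-K'\circ\varphi_K^{-t}$, and on $Y$ we have $G_t=-K'<0$.
\end{proof}

\subsection{Strict sub-additivity}
\label{sec:strict}
The next result is the heart of the proof.

\begin{Theorem}
\label{thm:strict}
Let $\varphi\in\CG$. Assume that the set
\[
Z=\{x\in\Fix(\varphi)\mid\CA_\varphi(x)=c(\varphi)\}
\]
is contained in a finite union $Y$ of disjoint embedded circles. Then
$c(\varphi^m)<m\,c(\varphi)$ for all sufficiently large $m$.
\end{Theorem}

\begin{proof}
Note that $c(\varphi)\neq0$, for otherwise $Z$ would contain the
complement of a compact set. Let $G$ be as in Lemma \ref{lemma:loop}.
Choose a number $b>0$, an open set $U\supset Y$ and a compactly
supported function $B$ on $W$ such that
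\[
G_t\leq B\ \text{ for all } t
\qquad\text{and}\qquad
B=-b\ \text{ on } U .
\]

We first show, by the usual Lusternik--Schnirelmann argument (cf.\
\cite{Vi}), that
\begin{equation}
\label{eq:LS}
c(\varphi\,\varphi_B^s)=c(\varphi)-sb
\quad\text{for all small } s\geq0 .
\end{equation}
By (S1), there are points $x_s\in\Fix(\varphi\,\varphi_B^s)$ with
action $c(\varphi\,\varphi_B^s)$. As $s\to0$, these actions converge
to $c(\varphi)\neq0$. Hence the points $x_s$ stay in a compact set,
and all their limit points belong to $Z$. It follows that $x_s\in U$
for all small $s$. The flow of $B$ fixes $U$ pointwise. Therefore
$x_s\in\Fix(\varphi)$ and
\[
c(\varphi\,\varphi_B^s)+sb=\CA_\varphi(x_s)\in\CS(\varphi).
\]
The left-hand side is continuous in $s$, and so it is constant. This
proves \eqref{eq:LS}.

Now set $\theta_i=\varphi_G^{i/m}$ for $i=0,\ldots,m$. Since
$\theta_0=\theta_m=\id$, we have
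\begin{equation}
\label{eq:telescope}
\varphi^m=(\theta_0^{-1}\varphi\,\theta_1)
(\theta_1^{-1}\varphi\,\theta_2)\cdots
(\theta_{m-1}^{-1}\varphi\,\theta_m).
\end{equation}
The $i$th factor is conjugate to $\varphi\,\theta_i\theta_{i-1}^{-1}$.
The map $\theta_i\theta_{i-1}^{-1}$ is generated by the Hamiltonian
$G_{(i-1+t)/m}/m$, which is at most $B/m$. By conjugation invariance,
monotonicity and \eqref{eq:LS}, for large $m$ and all $i$,
\[
c(\theta_{i-1}^{-1}\varphi\,\theta_i)
=c(\varphi\,\theta_i\theta_{i-1}^{-1})
\leq c\big(\varphi\,\varphi_B^{1/m}\big)=c(\varphi)-b/m .
\]
Applying (S3) to \eqref{eq:telescope}, we conclude that
$c(\varphi^m)\leq m\,c(\varphi)-b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:avoid}}
\label{sec:pf-avoid}
We first encode the Reeb flow in an element of $\CG$. Write
$\alpha=h\alpha_0$ and set $\rho=r/h$. Then $\lambda=\rho\alpha$, and
on every level of $\rho$, identified with $P$ by the projection,
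$X_\rho$ is the Reeb field of $\alpha$. Choose $0<r_0<r_1$ so that the
shell $\{1\leq\rho\leq2\}$ lies in $\{r_0<r<r_1\}$. Define a smooth
function on $W$ by
\[
H=\begin{cases}
g_-(r)&\text{when }\rho\leq1,\\
f(\rho)&\text{when }1\leq\rho\leq2,\\
g_+(r)&\text{when }\rho\geq2,
\end{cases}
\]
where
\begin{itemize}
\item $g_-$ is concave, equal to $r$ for small $r$ and to $r_0/2$ for
  $r\geq r_0$;
\item $g_+$ is convex, equal to $r_1+1$ for $r\leq r_1$ and to $r$ for
  large $r$;
\item $f$ increases from $r_0/2$ to $r_1+1$, all its derivatives
  vanish at $\rho=1$ and $\rho=2$, and $f'$ takes each value at most
  twice.
\end{itemize}
The function $H-r$ is compactly supported and equals $1$ on the level
$r=r_1$. Hence there is a compactly supported function $g(r)\leq H-r$
with $\max g>0$.

Let $\zeta_t$ be the circle action on $W$, i.e., the flow of $r$, and
set $\varphi=\varphi_H$. For $k\geq1$, the path
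$\zeta_{-kt}\varphi_H^{kt}$, $t\in[0,1]$, ends at $\varphi^k$. It is
generated by the compactly supported Hamiltonian
$k(H-r)\circ\zeta_{kt}\geq kg$. Thus $\varphi^k\in\CG$ and, by (S2)
and (S4),
\begin{equation}
\label{eq:positive}
c_k:=c(\varphi^k)>0 .
\end{equation}
Using this path, we see that $x\in\Fix(\varphi^k)$ if and only if
$\varphi_H^{kt}(x)$, $t\in[0,1]$, is a loop in the class $\ff^k$.
Moreover, the function $H-r\p_rH$ is constant along the flow of $H$,
and so
\[
\CA_{\varphi^k}=k\,(H-r\p_rH).
\]
There are therefore two kinds of points in $\Fix(\varphi^k)$.
\begin{itemize}
\item Outside the open shell, they are the points where
  $g_\pm'(r)=1$. By concavity or convexity, $g_\pm(r)=r$ at these
  points, and their action is zero.
\item In the open shell, they are the points of a level of $\rho$
  which lie on a closed Reeb orbit of period $T=kf'(\rho)$ in the
  class $\ff^k$. Their action is $k\big(f(\rho)-\rho f'(\rho)\big)$.
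\end{itemize}

Assume now that the theorem fails. Then there is an infinite set
$N\subset\N$ such that, for $k\in N$, all closed Reeb orbits in the
class $\ff^k$ are contained in $\Gamma$. The ratio $T/k$ takes only
finitely many values on these orbits. Indeed, let $y$ be a simple
orbit in $\Gamma$ whose iterates $y^l$ and $y^{l'}$ lie in the classes
$\ff^k$ and $\ff^{k'}$. Then $\ff^{kl'}=\ff^{k'l}$, and so
$l/k=l'/k'$ by Lemma \ref{lemma:fiber}. Thus $T/k$ depends only on
$y$.

By the choice of $f$, there is a finite set $D\subset(1,2)$,
independent of $k\in N$, such that all points of $\Fix(\varphi^k)$
with non-zero action belong to
\[
Y=\big(\Gamma\times(0,\infty)\big)\cap\rho^{-1}(D).
\]
This is a finite union of disjoint embedded circles. By (S1) and
\eqref{eq:positive}, for $k\in N$ the number $c_k/k$ belongs to the
finite set $\{f(\rho)-\rho f'(\rho)\mid\rho\in D\}$.

By (S3), the sequence $c_k$ is sub-additive. Hence $c_k/k$ converges
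to $c_\infty:=\inf_{k\geq 1}c_k/k$. A convergent sequence in a finite
set stabilizes, and so $c_k/k=c_\infty$ for some $k\in N$. Theorem
\ref{thm:strict} applies to $\varphi^k$ and gives, for large $m$,
\[
\frac{c_{km}}{km}<\frac{c_k}{k}=c_\infty .
\]
This contradicts the definition of $c_\infty$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:pf-main}
Suppose that only finitely many simple closed orbits have contractible
projections to $M$, and let $\Gamma$ be their union. By Theorem
\ref{thm:avoid}, some class $\ff^k$ with $k\geq1$ contains an orbit
$y^l$, where $y$ is simple and not contained in $\Gamma$. By Lemma
\ref{lemma:fiber}, the class of $y$ is a power of $\ff$. Hence $y$ has
contractible projection, which contradicts the choice of $\Gamma$.

For the second assertion, let $\Gamma$ be the union of the finitely
many closed orbits in the class $\ff$, and let $k$ be a large prime.
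Theorem \ref{thm:avoid} again gives an orbit $y^l$ in the class
$\ff^k$, with $y$ simple and not contained in $\Gamma$. By Lemma
\ref{lemma:fiber}, $y$ lies in a class $\ff^j$ with $jl=k$. The choice
of $\Gamma$ excludes $j=1$. Thus $j=k$, and $y$ is a simple closed
orbit in the class $\ff^k$. \qed

\begin{thebibliography}{GGM18}

\bibitem[AFM]{AFM} P. Albers, U. Fuchs, W.J. Merry, Orderability and
  the Weinstein conjecture, \emph{Compos.\ Math.}, \textbf{151}
  (2015), 2251--2272.

\bibitem[BSWX]{BSWX} S. Bai, E. Shelukhin, N. Wilkins, G. Xu, Quantum
  Steenrod powers and Hamiltonian maps, Preprint arXiv:2607.25960.

\bibitem[CO]{CO} K. Cieliebak, A. Oancea, Symplectic homology and the
  Eilenberg--Steenrod axioms, \emph{Algebr.\ Geom.\ Topol.},
  \textbf{18} (2018), 1953--2130.

\bibitem[\c{C}i]{Ci} E. \c{C}ineli, Conley conjecture and local Floer
  homology, \emph{Arch.\ Math.}, \textbf{111} (2018), 647--656.

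\bibitem[EKP]{EKP} Y. Eliashberg, S.S. Kim, L. Polterovich, Geometry
  of contact transformations and domains: orderability versus
  squeezing, \emph{Geom.\ Topol.}, \textbf{10} (2006), 1635--1747.

\bibitem[FS]{FS} U. Frauenfelder, F. Schlenk, Hamiltonian dynamics on
  convex symplectic manifolds, \emph{Israel J. Math.}, \textbf{159}
  (2007), 1--56.

\bibitem[Gi]{Gi} V.L. Ginzburg, The Conley conjecture, \emph{Ann.\ of
  Math.}, \textbf{172} (2010), 1127--1180.

\bibitem[GG]{GG} V.L. Ginzburg, B.Z. G\"urel, Conley conjecture
  revisited, \emph{Int.\ Math.\ Res.\ Not.\ IMRN}, 2019, no.\ 3,
  761--798; arXiv:1609.05592.

\bibitem[GGM15]{GGM15} V.L. Ginzburg, B.Z. G\"urel, L. Macarini, On
  the Conley conjecture for Reeb flows, \emph{Internat.\ J. Math.},
  \textbf{26} (2015), 1550047; arXiv:1407.1773.

\bibitem[GGM18]{GGM18} V.L. Ginzburg, B.Z. G\"urel, L. Macarini,
  Multiplicity of closed Reeb orbits on prequantization bundles,
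  \emph{Israel J. Math.}, \textbf{228} (2018), 407--453;
  arXiv:1703.04054.

\bibitem[GH$^2$M]{GHHM} V.L. Ginzburg, D. Hein, U.L. Hryniewicz,
  L. Macarini, Closed Reeb orbits on the sphere and symplectically
  degenerate maxima, \emph{Acta Math.\ Vietnam.}, \textbf{38} (2013),
  55--78.

\bibitem[GS]{GS} V.L. Ginzburg, J. Shon, On the filtered symplectic
  homology of prequantization bundles, \emph{Internat.\ J. Math.},
  \textbf{29} (2018), 1850071; arXiv:1806.05705.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge
  University Press, Cambridge, 2002.

\bibitem[Hi]{Hi} N. Hingston, Subharmonic solutions of Hamiltonian
  equations on tori, \emph{Ann.\ of Math.}, \textbf{170} (2009),
  529--560.

\bibitem[HZ]{HZ} H. Hofer, E. Zehnder, \emph{Symplectic Invariants and
  Hamiltonian Dynamics}, Birkh\"auser, Basel, 1994.

\bibitem[HM]{HM} U. Hryniewicz, L. Macarini, Local contact homology
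  and applications, \emph{J. Topol.\ Anal.}, \textbf{7} (2015),
  167--238.

\bibitem[KL]{KL} E. Kerman, F. Lalonde, Length minimizing Hamiltonian
  paths for symplectically aspherical manifolds, \emph{Ann.\ Inst.\
  Fourier}, \textbf{53} (2003), 1503--1526.

\bibitem[Ma]{Ma} M. Mazzucchelli, Symplectically degenerate maxima via
  generating functions, \emph{Math.\ Z.}, \textbf{275} (2013),
  715--739.

\bibitem[MS]{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic Curves
  and Symplectic Topology}, second edition, Colloquium Publications,
  52, American Mathematical Society, Providence, RI, 2012.

\bibitem[Po]{Po} L. Polterovich, Hamiltonian loops from the ergodic
  point of view, \emph{J. Eur.\ Math.\ Soc.}, \textbf{1} (1999),
  87--107.

\bibitem[Ri]{Ri} A.F. Ritter, Topological quantum field theory
  structure on symplectic cohomology, \emph{J. Topol.}, \textbf{6}
  (2013), 391--489.

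\bibitem[SZ]{SZ} D. Salamon, E. Zehnder, Morse theory for periodic
  solutions of Hamiltonian systems and the Maslov index, \emph{Comm.\
  Pure Appl.\ Math.}, \textbf{45} (1992), 1303--1360.

\bibitem[Sc]{Sc} M. Schwarz, On the action spectrum for closed
  symplectically aspherical manifolds, \emph{Pacific J. Math.},
  \textbf{193} (2000), 419--461.

\bibitem[Se]{Se} P. Seidel, A biased view of symplectic cohomology, in
  \emph{Current Developments in Mathematics, 2006}, 211--253,
  International Press, Somerville, MA, 2008.

\bibitem[Vi]{Vi} C. Viterbo, Symplectic topology as the geometry of
  generating functions, \emph{Math.\ Ann.}, \textbf{292} (1992),
  685--710.

\bibitem[Xi]{Xi} D. Xie, Linearized contact homology and closed Reeb
  orbits on prequantization bundles, Preprint arXiv:2611.13119.

\end{thebibliography}

\end{document}
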